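\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\N}{\mathbb{N}}

\title{The Routing Problem for Two Multi-Server Queues and a Sharp Condition for Monotone Switching Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customers arrive in a Poisson stream and each is sent to one of two stations. The first has $c_1$ exponential servers of rate $\mu_1$, and the second has $c_2$ of rate $\mu_2\le\mu_1$. When $c_1=c_2=1$, a theorem of Hajek (1984) says that the mean delay is minimized by a monotone switching curve. We determine when this remains true with several servers: a monotone policy is optimal at every stable arrival rate if and only if $c_2=1$ or $\mu_1/\mu_2\le 1+1/c_1$. In every other case there is an arrival rate at which adding customers to the slow station makes it strictly better to send the next customer there too. We also obtain the exact condition for each discount rate. The proofs rest on maximum principles for the difference of two marginal costs, and use no convexity of the value function.
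\end{abstract}

\noindent{\bf AMS subject classification}: 60K25; 90B22; 90C40; 93E20.

\medskip
\noindent{\bf Keywords}: Dynamic routing; Multi-server queues; Switching curve; Maximum principle; Markov decision process.

\setcounter{section}{-1}
\section{Introduction}

Let us begin with an example. A company answers its calls at two sites. Each site has its own agents and its own queue, and the agents of the first site work faster. A dispatcher, who sees how many calls are present at each site, must assign every new call at once and for good. The aim is to minimize the mean time a call spends in the system. An idle fast agent should clearly be used. When all fast agents are busy the choice is harder, since it may pay to wait for one of them even though a slow agent is free.

One expects a site to become less attractive as it fills up. More precisely, if the next call is sent to the second site, this decision should stand when a call is added to the first site or removed from the second. A policy with this property is called {\it monotone}. It is described by a nondecreasing switching curve. Joining the shortest queue, joining the queue with the shortest expected delay, and more generally comparing two nondecreasing indices, are monotone policies.

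For identical stations it is optimal to join the shortest queue. This was proved by Winston \cite{Win} and Weber \cite{W78} for single servers, and by Johri \cite{Joh} and Menich and Serfozo \cite{MS} for state-dependent service rates. For two different stations with one exponential server each, Hajek \cite{Haj} proved that a monotone policy is optimal. His proof propagates convexity inequalities through value iteration, a method developed systematically by Koole \cite{K06}.

Hajek's theorem leaves aside unequal stations with several servers, as in our example. Houck \cite{Hou} studied this model by bounds and simulation, and pointed out how little was known about it even for exponential service times. Koole \cite{K12} takes Hajek's model as an example when he discusses the difficulty of extending the inductive method to multi-server queues. The obstacle is that the required inequalities are not preserved by the departures from such a queue. To our knowledge it has remained open whether, and for which stations, a monotone policy minimizes the mean delay. In a richer model, with rewards, rejections and station-dependent costs, non-monotone optimal policies have been observed numerically by Shone et al.\ \cite{Sho}.

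A related question arises in the slow-server problem, where all servers share one queue. Lin and Kumar \cite{LK} proved that a threshold policy is optimal for two servers. Wang et al.\ \cite{Wan} recently did so for one fast and two identical slow servers, again by value iteration. Weber \cite{W93} found by example that the decision to use a server can depend on whether slower servers are busy. His observation is the closest antecedent of the effect we find here.

In this paper we answer the question for all numbers of servers and all service rates. Suppose station $i$ has $c_i$ servers of rate $\mu_i$, with $\mu_1\ge\mu_2$. We show that a monotone policy minimizes the mean delay at every stable arrival rate if and only if
$$
c_2=1\qquad\mbox{or}\qquad \frac{\mu_1}{\mu_2}\le 1+\frac1{c_1}.
$$
So Hajek's conclusion extends to any number of fast servers facing one slow server, and to stations of any sizes whose servers have nearly the same speed. It fails in all other cases, already for one server of rate $3$ and two servers of rate $1$. For a discount rate $\alpha$, the second condition becomes $c_1\mu_1(\mu_1-\mu_2)\le\mu_2(\alpha+\mu_1)$.

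We work with the difference $G$ between the marginal costs at the two stations. Its equation shows that every state where $G>0$ is joined to the states with an idle fast server by a path on which $G$ stays positive. A similar statement holds where $G<0$. Under the above condition, a failure of monotonicity would force two such paths to cross. This is a discrete form of a classical argument on nodal lines. For the converse we show that a tie between the stations, when the slow one is empty, is broken in favour of the slow station once it holds one or two customers. We then show that such a tie must occur as the arrival rate varies.

The plan is the following. Section 1 sets up the model, derives the equation for $G$ and gives a verification theorem. Section 2 proves that a monotone optimal policy exists under our condition. Section 3 proves that the condition is necessary.

\section{The routing problem}

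\subsection{The model}

Customers arrive according to a Poisson process of rate $\lambda$. Station $i\in\{1,2\}$ has an unlimited waiting room and $c_i\ge1$ exponential servers of rate $\mu_i$, where $\mu_1\ge\mu_2>0$. Each customer is assigned to a station on arrival and stays there until served. We use the following notation.
\begin{itemize}
\item[-] A state is $x=(n,y)\in\N^2$, where $n$ and $y$ are the numbers of customers at stations 1 and 2. We call $n$ the {\it column} and $y$ the {\it row} of $x$. We set $|x|=n+y$, $e_1=(1,0)$ and $e_2=(0,1)$.
\item[-] The departure rates are $m_1(n)=\mu_1\min(n,c_1)$ and $m_2(y)=\mu_2\min(y,c_2)$. Their increments are $\delta_1(n)=\mu_1{\bf 1}_{\{n<c_1\}}$ and $\delta_2(y)=\mu_2{\bf 1}_{\{y<c_2\}}$. We often omit the arguments, and write $m=m_1+m_2$.
\item[-] $C=c_1\mu_1$, $\ \bar C=c_1\mu_1+c_2\mu_2$ and $\Lambda=\lambda+\bar C$.
\item[-] For a function $u$ on $\N^2$, $\Delta_iu(x)=u(x+e_i)-u(x)$ and
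$$\cD u(x)=m_1[u(x-e_1)-u(x)]+m_2[u(x-e_2)-u(x)].$$
A term whose rate is zero is always omitted. Also $u^\pm=\max(\pm u,0)$.
\end{itemize}

Fix $\alpha\ge0$. Let $X$ be the state process under a non-anticipating policy, started from the empty state $0$. The cost of the policy is
$$
J_\alpha=E\int_0^\infty e^{-\alpha t}|X_t|\,dt\quad(\alpha>0),\qquad
J_0=\limsup_{T\to\infty}\frac1T\,E\int_0^T|X_t|\,dt .
$$
A policy is {\it optimal} if it minimizes $J_\alpha$. By Little's law, minimizing $J_0$ amounts to minimizing the mean delay. An arrival rate $\lambda>0$ is {\it admissible} if $\alpha>0$, or if $\alpha=0$ and $\lambda<\bar C$.

A stationary policy is a map $f:\N^2\to\{1,2\}$, where $f(x)$ is the station given to a customer who finds the state $x$. We denote by $R(f)$ the set of states reachable from $0$ under $f$.

\begin{defn}
A stationary policy $f$ is monotone if $f(n,y)=2$ implies $f(n',y')=2$ for all $n'\ge n$ and $y'\le y$.
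\end{defn}

\subsection{Properties of the model}

The optimality equation is
\begin{equation}\label{bell}
g+\alpha V(x)=|x|+\lambda[W(x)-V(x)]+\cD V(x),\qquad W(x)=\min_{l=1,2}V(x+e_l),
\end{equation}
where $g$ is a constant, equal to $0$ when $\alpha>0$. We say that station $l$ is {\it preferred} at $x$ if it attains the minimum. Both stations may be preferred. Set
$$p_i=\Delta_iV,\qquad G(x)=p_2(x)-p_1(x)=V(x+e_2)-V(x+e_1).$$
Thus station 1 is preferred where $G\ge0$, and station 2 where $G\le0$.

Since $\Delta_i\cD V=\cD p_i-\delta_ip_i$, equation (\ref{bell}) gives
\begin{equation}\label{p}
(\alpha+\lambda+\delta_i)\,p_i=1+\lambda\Delta_iW+\cD p_i .
\end{equation}
Next,
$$W(x+e_2)=V(x+e_1+e_2)-G^-(x+e_2),\qquad W(x+e_1)=V(x+e_1+e_2)-G^+(x+e_1).$$
Subtracting the two equations (\ref{p}), we obtain the equation on which the paper rests:
\begin{equation}\label{G}
\begin{array}{rcl}
(\alpha+\lambda+\delta_1+m)\,G(x)&=&\lambda G^+(x+e_1)-\lambda G^-(x+e_2)\\[2pt]
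&&+\,m_1G(x-e_1)+m_2G(x-e_2)+(\delta_1-\delta_2)\,p_2(x).
\end{array}
\end{equation}
Finally, if $l$ is preferred at $x$ and $l'$ is preferred at $x+e_i$, the definition of $W$ gives
\begin{equation}\label{mimic}
\max\{p_i(x+e_{l'}),\,p_{l'}(x+e_i)\}\le\Delta_iW(x)\le p_i(x+e_l).
\end{equation}

Let $q_i(k)$ be the expected discounted sojourn time of a customer who joins $k$ others at station $i$:
$$
q_i(k)=\frac1{\alpha+\mu_i}\quad(k<c_i),\qquad
(\alpha+c_i\mu_i)\,q_i(k)=1+c_i\mu_i\,q_i(k-1)\quad(k\ge c_i).
$$
This sequence is strictly increasing from $k=c_i-1$ on, and tends to $1/\alpha\in(0,\infty]$. We write $q_i(x)$ for its value at the $i$-th coordinate of $x$. Then $q_i$ solves (\ref{p}) with $\lambda=0$. We also set
$$a=q_2(0)=\frac1{\alpha+\mu_2}.$$

For $\alpha>0$ and $\lambda\ge0$, let $V_{\alpha,\lambda}(x)$ be the minimal discounted cost from the state $x$. We use the following standard facts (see \cite[Sections 6.10 and 11.5]{Put}). The function $V_{\alpha,\lambda}$ has linear growth, solves (\ref{bell}), and is the pointwise limit of the iterates
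\begin{equation}\label{vi}
V^0=0,\qquad(\alpha+\Lambda)V^{k+1}=|x|+\lambda W^k+\cD V^k+(\Lambda-\lambda)V^k .
\end{equation}
At each state the convergence is uniform for bounded $\lambda$, so $V_{\alpha,\lambda}(x)$ is continuous in $\lambda$.

\begin{prop}\label{bounds}
For $\alpha>0$ and $V=V_{\alpha,\lambda}$ we have $q_i\le p_i\le1/\alpha$. In particular $G$ is bounded.
\end{prop}
\pf Apply $\Delta_i$ to (\ref{vi}) and use (\ref{mimic}). We find that $(\alpha+\Lambda)\Delta_iV^{k+1}-1$ lies between two combinations of values of $\Delta_iV^k$, with nonnegative weights of total mass at most $\Lambda$. By induction $0\le p_i\le1/\alpha$.

Suppose that $\theta=\inf(p_i-q_i)<0$. Since $q_i$ is nondecreasing, (\ref{mimic}) gives $\Delta_iW\ge q_i+\theta$. Then (\ref{p}) yields $(\alpha+\lambda+\delta_i+m)(p_i-q_i)\ge(\lambda+m)\theta$. Hence $\theta\ge\Lambda\theta/(\alpha+\Lambda)$, which is false. \qed

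We treat the average cost by the vanishing discount method (see \cite{Sen}). It is convenient to let the arrival rate vary along with the discount rate.

\begin{defn}\label{sol}
For $\alpha>0$, the solution at $(\alpha,\lambda)$ is $V_{\alpha,\lambda}$. For $0\le\lambda<\bar C$, a solution at $(0,\lambda)$ is any pointwise limit of $V_{\beta_k,\lambda_k}-V_{\beta_k,\lambda_k}(0)$, where $\beta_k\downarrow0$ and $\lambda_k\to\lambda$.
\end{defn}

\begin{prop}\label{compact}
$(i)$ For $\bar\lambda<\bar C$ there is a constant $K$ such that
\begin{equation}\label{quad}
0\le V_{\beta,\lambda}(x)-V_{\beta,\lambda}(0)\le K(1+|x|)^2\qquad(\beta>0,\ 0\le\lambda\le\bar\lambda).
\end{equation}
Consequently, solutions at $(0,\lambda)$ exist. The set of pairs $(\lambda,V)$, with $\lambda\in[0,\bar\lambda]$ and $V$ a solution at $(0,\lambda)$, is compact for pointwise convergence.

$(ii)$ Every solution, for $\alpha\ge0$, satisfies (\ref{bell})--(\ref{mimic}) and $p_i\ge q_i$. If $\lambda=0$, then $p_i=q_i$.
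\end{prop}
\pf $(i)$ The lower bound follows from $p_i\ge0$. For the upper bound, route each customer to station $i$ with probability $c_i\mu_i/\bar C$ until the time $\tau$ at which the system is empty, and act optimally afterwards. Then
$$V_{\beta,\lambda}(x)\le E_x\int_0^\tau|X_t|\,dt+V_{\beta,\lambda}(0).$$
By thinning the arrivals, the expectation is largest for $\lambda=\bar\lambda$. In that case the stations are independent stable $M/M/c_i$ queues, and the drift of $n^2+y^2$ is at most $-\kappa|x|$ outside a finite set, for some $\kappa>0$. Foster's criterion gives (\ref{quad}). Existence and compactness follow by diagonal extraction.

$(ii)$ For $\alpha=0$, pass to the limit in (\ref{bell}) and in Proposition \ref{bounds}. The constant is $g=\lim\beta_kV_{\beta_k,\lambda_k}(0)$, and this limit exists by (\ref{bell}) at $x=0$. When $\lambda=0$, equation (\ref{p}) determines $p_i$ by induction on $|x|$, because $\alpha+\delta_i+m>0$. \qed

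\subsection{A verification theorem}

\begin{thm}\label{verif}
Let $\lambda$ be admissible and let $V$ be a solution at $(\alpha,\lambda)$.

$(i)$ Assume that $\alpha>0$, or that $V$ is obtained in Definition \ref{sol} with $\lambda_k\equiv\lambda$. Then a stationary policy which always chooses a preferred station is optimal.

$(ii)$ For any $V$, an optimal stationary policy $f$ chooses a preferred station at every state of $R(f)$.
\end{thm}
\pf For a stationary policy $f$, let $L^f$ be the generator of $X$, and let
$$r(x)=V(x+e_{f(x)})-W(x)\ge0.$$
By (\ref{bell}),
\begin{equation}\label{regret}
L^fV-\alpha V=g-|x|+\lambda r .
\end{equation}
Dynkin's formula applies, since $V$ has polynomial growth and $|X_t|$ is dominated by a Poisson process.

\medskip\noindent\underline{\it Case 1.} Assume $\alpha>0$. Then $J_\alpha(f)=V(0)+\lambda E\int_0^\infty e^{-\alpha t}r(X_t)\,dt$, and both assertions follow.

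\medskip\noindent\underline{\it Case 2.} Assume $\alpha=0$. If $r\equiv0$, then (\ref{regret}) and $V\ge0=V(0)$ give $J_0(f)\le g$. If moreover $\lambda_k\equiv\lambda$, the Abelian inequality shows that every policy satisfies
$$J_0\ge\limsup_k\beta_kJ_{\beta_k}\ge\lim_k\beta_kV_{\beta_k,\lambda}(0)=g.$$
This proves $(i)$.

Now let $f$ be optimal, so that $J_0(f)\le g$ by the first sentence of this case. The chain is irreducible on $R(f)$, since departures lead from any state to $0$. Its cost is finite, so it is positive recurrent. Its invariant law $\nu$ is positive on $R(f)$ and satisfies $\sum\nu(x)|x|\le g$.

Apply the identity $\sum\nu\,L^fu=0$ to $u=V{\bf 1}_{\{|x|\le M\}}$. Using $0\le V\le K(1+|x|)^2$ on the levels $|x|=M$ and $|x|=M+1$, we get
$$\sum_{|x|\le M}\nu(x)L^fV(x)\le\lambda K(M+2)^2\,\nu(|x|=M).$$
The right side tends to $0$ along a subsequence, because $\sum_MM\,\nu(|x|=M)<\infty$. By (\ref{regret}),
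$$g-\sum\nu(x)|x|+\lambda\sum\nu(x)r(x)\le0.$$
Hence $r=0$ on $R(f)$. \qed

\section{Monotone optimal policies: existence}

Our sufficient condition is the following.

\begin{assum}\label{A}
Either $c_2=1$, or
\begin{equation}\label{star}
c_1\mu_1(\mu_1-\mu_2)\le\mu_2(\alpha+\mu_1).
\end{equation}
\end{assum}

\begin{rem}
Inequality (\ref{star}) is equivalent to $q_1(c_1)\ge a$. It says that a selfish customer would not wait for a fast server, even at the head of the queue, while a slow server is idle. It always holds when $\mu_1=\mu_2$. For $\alpha=0$ it reads $\mu_1/\mu_2\le1+1/c_1$.
\end{rem}

\begin{thm}\label{pos}
Under Assumption \ref{A}, a monotone policy is optimal for every admissible $\lambda$. If (\ref{star}) holds, it can be chosen to use an idle fast server whenever there is one, and otherwise an idle slow server whenever there is one.
\end{thm}

We prepare the proof with two results which do not need Assumption \ref{A}. A {\it path} is a finite sequence of states in which consecutive states are nearest neighbours.

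\begin{lem}\label{paths}
Let $\alpha>0$ and $x=(n,y)$.

$(i)$ If $n<c_1$, then $G(x)\ge0$.

$(ii)$ If $G(x)>0$ and $n\ge c_1$, there is a path from $x$ with steps in $\{e_1,-e_1,-e_2\}$, along which $G$ increases, and which ends at its first visit to column $c_1-1$.

$(iii)$ If $G(x)<0$ and $y\ge c_2$, there is a path from $x$ with steps in $\{e_2,-e_1,-e_2\}$, along which $G$ decreases, and which ends at its first visit to row $c_2-1$.
\end{lem}
\pf $(i)$ Suppose that $\theta=\inf\{G(n,y):n<c_1\}<0$. For $n<c_1$ the last term of (\ref{G}) is nonnegative, and the states $x+e_2$, $x-e_1$, $x-e_2$ lie in columns below $c_1$. So $(\alpha+\lambda+\mu_1+m)G(x)\ge(\lambda+m)\theta$. Hence $\theta\ge\Lambda\theta/(\alpha+\Lambda)$, which is false.

$(ii)$ Here $\delta_1=0$ and the last term of (\ref{G}) is nonpositive. Thus
$$(\alpha+\lambda+m)G(x)\le\lambda G^+(x+e_1)+m_1G(x-e_1)+m_2G(x-e_2).$$
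So at one of these neighbours $G$ is at least $(1+\alpha/\Lambda)G(x)$. We move there, and repeat as long as the column is at least $c_1$. The construction stops because $G$ is bounded.

$(iii)$ By $(i)$ we have $n\ge c_1$, so that $\delta_1=\delta_2=0$. Thus
$$(\alpha+\lambda+m)G(x)\ge-\lambda G^-(x+e_2)+m_1G(x-e_1)+m_2G(x-e_2),$$
and we conclude as in $(ii)$. \qed

For $y<c_2$, define $\Gamma_y(n)=\max_{y'\le y}G(n,y')$.

\begin{cor}\label{gamma}
Let $V$ be any solution, with $\alpha\ge0$.

$(i)$ We have $G\ge0$ in the columns $n<c_1$, strictly if $\mu_1>\mu_2$.

$(ii)$ For $y<c_2$ and $n\ge c_1$ we have $\Gamma_y^+(n+1)\le\Gamma_y^+(n)$, and
\begin{equation}\label{step}
\Gamma_y(n)\ge0\quad\Longrightarrow\quad\Gamma_y(n-1)\ge\Gamma_y(n)+\mu_2a/C .
\end{equation}
In particular $\Gamma_y(n)<0$ for all large $n$.
\end{cor}
\pf For $\alpha>0$, the path of Lemma \ref{paths}$(ii)$ started in column $n+1$ visits column $n$ and never moves to a higher row. This gives $\Gamma_y^+(n+1)\le\Gamma_y^+(n)$. This inequality and Lemma \ref{paths}$(i)$ pass to the limit, so they also hold for $\alpha=0$.

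For $n<c_1$, the right side of (\ref{G}) is now at least $(\mu_1-\mu_2)a$, which completes $(i)$. To prove (\ref{step}), write (\ref{G}) at a state where $\Gamma_y(n)$ is attained:
$$(\alpha+\lambda+C+m_2)\Gamma_y(n)\le(\lambda+m_2)\Gamma_y(n)+C\,\Gamma_y(n-1)-\mu_2a .$$
Iterating (\ref{step}), we see that $\Gamma_y(n)\ge0$ forces $\Gamma_y(c_1-1)\ge(n-c_1+1)\mu_2a/C$. This bounds $n$. \qed

The next lemma is the only place in this section where (\ref{star}) is used directly.

\begin{lem}\label{idle}
If (\ref{star}) holds, every solution satisfies $G(n,y)\le0$ for $n\ge c_1$ and $y<c_2$.
\end{lem}
\pf By Corollary \ref{gamma}$(ii)$ it suffices to treat $n=c_1$. Otherwise, let $y<c_2$ be the first row such that $M=G(c_1,y)>0$. Put
$$x^*=(c_1,y),\qquad\pi=p_2(x^*),\qquad B=\{0,\dots,c_1\}\times\{0,\dots,y\}.$$

We first show that $p_2\le\pi$ on $B$. At any $x\in B\setminus\{x^*\}$ there is a preferred station $l$ with $x+e_l\in B$: take $l=1$ in the columns below $c_1$, and $l=2$ in column $c_1$. If $p_2$ attains its maximum over $B$ at such a state, then (\ref{p}) and (\ref{mimic}) give $(\alpha+\mu_2)p_2(x)\le1$. So this maximum is at most $a$, and $a\le\pi$.

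Next write (\ref{G}) at $x^*$. We have $G^+(x^*+e_1)\le\Gamma_y(c_1)=M$, and $G\le0$ in the lower rows of column $c_1$. Therefore
$$C\,G(c_1-1,y)\ge CM+\mu_2\pi.$$
Hence $M'=\max_BG$ is attained in a column below $c_1$, and $CM'>\mu_2\pi$. At such a maximum point, (\ref{G}) gives $(\alpha+\mu_1)M'\le(\mu_1-\mu_2)\pi$. Combining the two inequalities, we get $C(\mu_1-\mu_2)>\mu_2(\alpha+\mu_1)$. This contradicts (\ref{star}). \qed

\noindent{\it Proof of Theorem \ref{pos}.} Call {\it inversion} a pair of states $x=(n,y)$, $x'=(n',y')$ such that
$$n'\le n,\qquad y'\ge y,\qquad G(x)>0>G(x').$$
We claim that there is no inversion.

Assume first that $\alpha>0$, and let $(x,x')$ be an inversion. Then $n\ge n'\ge c_1$ by Lemma \ref{paths}$(i)$. Let $P$ be the path from $x$ given by Lemma \ref{paths}$(ii)$. On $P$ we have $G>0$, and $P$ stays in rows at most $y$. It also stays in rows at least $c_2-1$. This is trivial if $c_2=1$, and it follows from Lemma \ref{idle} if (\ref{star}) holds. In particular $y'\ge y\ge c_2-1$.

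Let $P'$ be the path from $x'$ to row $c_2-1$ given by Lemma \ref{paths}$(iii)$; it is a single point if $y'=c_2-1$. On $P'$ we have $G<0$, so $P'$ stays in columns at least $c_1$. By the form of its steps, it stays in columns at most $n'$. Consider the rectangle
$$Q=\{c_1,\dots,n'\}\times\{c_2-1,\dots,y\}.$$
The part of $P$ from its last visit to column $n'$ up to its last point but one lies in $Q$, and joins the two vertical sides. The part of $P'$ from its last visit to row $y$ onwards lies in $Q$, and joins the two horizontal sides. Two such lattice paths have a common state. There $G$ would be both positive and negative, which proves the claim for $\alpha>0$.

If $\alpha=0$, Assumption \ref{A} holds a fortiori for every positive discount rate. Take a solution with $\lambda_k\equiv\lambda$. An inversion for it would be an inversion for $V_{\beta_k,\lambda}$ when $k$ is large. So the claim holds in this case too.

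Now let $S$ be the set of states $(n,y)$ for which $G(n',y')<0$ for some $n'\le n$ and $y'\ge y$. If (\ref{star}) holds, add to $S$ the states with $n\ge c_1$ and $y<c_2$. By the claim and Lemma \ref{idle}, $G\le0$ on $S$. Outside $S$ we have $G\ge0$, and $S$ contains no state with $n<c_1$. The policy which chooses station 2 exactly on $S$ is monotone and always chooses a preferred station. It is optimal by Theorem \ref{verif}$(i)$. \qed

\section{Non-existence}

We now show that Assumption \ref{A} cannot be weakened. In this section we suppose that it fails, that is,
\begin{equation}\label{fail}
c_2\ge2\qquad\mbox{and}\qquad c_1\mu_1(\mu_1-\mu_2)>\mu_2(\alpha+\mu_1).
\end{equation}
In particular $\mu_1>\mu_2$.

\begin{thm}\label{neg}
Under (\ref{fail}) there exist an admissible $\lambda$, a column $n\ge c_1$ and a row $y\in\{1,2\}$ such that every optimal stationary policy $f$ reaches both $(n,0)$ and $(n,y)$, and satisfies
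$$f(n,0)=1,\qquad f(n,y)=2 .$$
In particular no monotone policy is optimal. If $\alpha=0$, one can take $\lambda\le c_1\mu_1$.
\end{thm}

Together with Theorem \ref{pos}, this gives the announced classification.

\begin{cor}\label{main}
Fix $\alpha\ge0$ and the two stations. A monotone optimal policy exists for every admissible arrival rate if and only if $c_2=1$ or $c_1\mu_1(\mu_1-\mu_2)\le\mu_2(\alpha+\mu_1)$.
\end{cor}

The idea behind Theorem \ref{neg} is as follows. Suppose that the stations are tied at $(N,0)$. The slow station serves the customer at once, while the fast one makes him wait and serves him faster later. Customers already present at the slow station raise the cost of congestion. Their effect is relatively largest when the fast queue is long, which is when the first option has the advantage. So they break the tie in favour of the slow station.

We make this precise in \S3.1, and show in \S3.2 that the preference at some state $(N,0)$ changes with $\lambda$. Both steps use the birth and death operator
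$$\cA u(n)=\lambda[u(n+1)-u(n)]+m_1(n)[u(n-1)-u(n)].$$
We shall use the following fact, which is immediate by induction on $n$. If $\lambda>0$ and $\cA u\ge0$ on $\{0,\dots,N\}$, then $u$ is nondecreasing on $\{0,\dots,N+1\}$, and strictly increasing if $\cA u>0$.

\subsection{Breaking of ties}

\begin{lem}\label{strict}
If $\lambda>0$, every solution satisfies $p_2>a$ at all states.
\end{lem}
\pf We know that $p_2\ge q_2\ge a$, and that $q_2>a$ in the rows $y\ge c_2$. Suppose that $p_2(x)=a$. Then $x$ lies in a row below $c_2$ and $\cD p_2(x)\ge0$. So (\ref{p}) gives $\Delta_2W(x)\le a$. Let $l$ be preferred at $x+e_2$. By (\ref{mimic}),
$$p_2(x+e_l)=a\qquad\mbox{and}\qquad p_l(x+e_2)\le a.$$
We repeat the argument from $x+e_l$. This produces an infinite sequence of states in the rows below $c_2$, so all but finitely many steps have $l=1$. Hence $q_1(n)\le a$ for arbitrarily large $n$. This is impossible, since $q_1(n)\to1/\alpha>a$. \qed

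\begin{prop}\label{tie}
Let $\lambda>0$, and let $V$ be a solution with $G(N,0)=0$ for some $N\ge c_1$. Then $G(n,y)<0$ for some $n\le N$ and some $y\in\{1,2\}$.
\end{prop}
\pf Suppose not. By Corollary \ref{gamma} we also have $G(n,0)\ge0$ for $n\le N$, and $G(N+1,0)<0$. Hence station 1 is preferred on $\{0,\dots,N\}\times\{0,1,2\}$, and
$$\Delta_2W(n,y)=p_2(n+1,y)\qquad(n\le N,\ y=0,1).$$
Put $p(n)=p_2(n,0)$ and $u(n)=p_2(n,1)-p_2(n,0)$. As $c_2\ge2$, we have $\delta_2(0)=\delta_2(1)=\mu_2$. So (\ref{p}) in rows 0 and 1 gives
\begin{equation}\label{pu}
\cA p=(\alpha+\mu_2)p-1,\qquad\cA u=(\alpha+2\mu_2)u\qquad\mbox{on }\{0,\dots,N\}.
\end{equation}

We first show that $u>0$. By Lemma \ref{strict} we have $\cA p>0$, so $p$ is strictly increasing on $\{0,\dots,N+1\}$. Since $\Delta_2p_1=\Delta_1p_2$,
$$u(N)=G(N,1)-G(N,0)+p(N+1)-p(N)>0 .$$
By (\ref{pu}), $u$ is $u(0)$ times a positive increasing sequence. Thus $u>0$ on $\{0,\dots,N+1\}$.

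Next we show that $u/p$ is strictly increasing. Let $w(n)=u(n+1)p(n)-p(n+1)u(n)$. For $n\le N$,
$$\lambda w(n)-m_1(n)w(n-1)=p\,\cA u-u\,\cA p=u(\mu_2p+1)>0 ,$$
and so $w>0$ by induction. Set $\rho=u(c_1)/p(c_1)>0$. The factor $\delta_1-\mu_2$ is positive for $n<c_1$ and negative for $n\ge c_1$. Therefore
\begin{equation}\label{sign}
(\delta_1-\mu_2)(u-\rho p)\le0\quad\mbox{on }\{0,\dots,N\},\qquad\mbox{strictly at }n=0 .
\end{equation}

We now compare the two rows. Let $G_y(n)=G^+(n,y)$ for $y=0,1$. On $\{0,\dots,N\}$, equation (\ref{G}) reads
\begin{eqnarray*}
(\alpha+\delta_1)G_0-\cA G_0&=&(\delta_1-\mu_2)\,p,\\
(\alpha+\delta_1)G_1-\cA G_1+\mu_2(G_1-G_0)&=&(\delta_1-\mu_2)(p+u).
\end{eqnarray*}
So $\Phi=G_1-(1+\rho)G_0$ satisfies
\begin{equation}\label{Phi}
(\alpha+\delta_1+\mu_2)\Phi-\cA\Phi=(\delta_1-\mu_2)(u-\rho p)-\mu_2\rho\,G_0 .
\end{equation}
Since $G_0(N)=G_0(N+1)=0$, Corollary \ref{gamma}$(ii)$ with $y=1$ gives
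$$\Phi(N+1)=G_1(N+1)\le G_1(N)=\Phi(N),\qquad\Phi(N)\ge0.$$
Let $n$ be the smallest point of $\{0,\dots,N\}$ at which $\Phi$ is maximal. There the left side of (\ref{Phi}) is nonnegative, and it is positive if $n>0$. By (\ref{sign}) the right side is nonpositive, and it is negative if $n=0$. This is a contradiction. \qed

\subsection{Dependence on the arrival rate}

We define an integer $k\ge1$ and a rate $\bar\lambda\ge C$ as follows.
\begin{itemize}
\item[-] If $\alpha>0$, let $k=1$ and $\bar\lambda=2C\mu_1/\mu_2$.
\item[-] If $\alpha=0$, let $k$ be the integer such that $k<c_1(\mu_1-\mu_2)/\mu_2\le k+1$, and let $\bar\lambda=C$. Then $k\ge1$ by (\ref{fail}), and $\bar\lambda<\bar C$.
\end{itemize}
In both cases we set $N=c_1+k-1$.

\begin{prop}\label{move}
For $\lambda=0$ we have $G(N,0)=\eta_0$, where $\eta_0=a-q_1(N)>0$. For $\lambda=\bar\lambda$, every solution satisfies $G(N,0)\le0$.
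\end{prop}
\pf For $\lambda=0$ we have $p_i=q_i$. If $\alpha>0$, the inequality $q_1(c_1)<a$ is the second condition in (\ref{fail}). If $\alpha=0$, then $q_1(N)=1/\mu_1+k/C<1/\mu_2$ by the choice of $k$.

Now let $\lambda=\bar\lambda$ and suppose that $G(N,0)>0$. By Corollary \ref{gamma}, $G(n,0)>0$ for all $n\le N$. Put
$$p(n)=p_2(n,0),\qquad\pi=p(c_1),\qquad G_0(n)=G^+(n,0),\qquad H(n)=G_0(n)-G_0(n+1).$$
By (\ref{p}) and (\ref{mimic}), $\cA p\ge(\alpha+\mu_2)p-1\ge0$ on $\{0,\dots,N\}$. So $p$ is nondecreasing there. Equation (\ref{G}) in row 0 gives
\begin{equation}\label{H}
\lambda H(n)\le m_1(n)H(n-1)-\delta_1G_0(n)+(\delta_1-\mu_2)\,p(n),\qquad n\le N .
\end{equation}
For $c_1\le n\le N$ this yields $CH(n-1)\ge\lambda H(n)+\mu_2\pi$. Moreover $H(N)>0$ by (\ref{step}), and $\lambda\ge C$. Iterating $k$ times, we obtain
\begin{equation}\label{low}
C\,H(c_1-1)>k\mu_2\pi .
\end{equation}
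For $n<c_1$, set $\Theta=(\mu_1-\mu_2)\pi/\mu_1$ and $v=\Theta-G_0$. Then $H(n)=v(n+1)-v(n)$, $v\le\Theta$, and (\ref{H}) yields
\begin{equation}\label{up}
\lambda H(n)\le n\mu_1H(n-1)+\mu_1v(n),\qquad n<c_1 .
\end{equation}
We show that (\ref{up}) contradicts (\ref{low}).

\medskip\noindent\underline{\it Case 1.} Assume $\alpha>0$. As $\lambda\ge2C$, induction in (\ref{up}) gives $H(n)\le2\mu_1\Theta/\lambda$ for $n<c_1$. Thus $C\,H(c_1-1)\le\mu_2\Theta<\mu_2\pi$, against (\ref{low}).

\medskip\noindent\underline{\it Case 2.} Assume $\alpha=0$, so that $\lambda=c_1\mu_1$. Since $H(c_1-1)>0$, the minimum of $v$ on $\{0,\dots,c_1\}$ is attained at some $n<c_1$. There $H(n)\ge0\ge nH(n-1)$, and (\ref{up}) gives $v(n)\ge0$. Hence $v\ge0$ on $\{0,\dots,c_1\}$.

If $c_1\ge2$, it follows that $H(c_1-2)\le v(c_1-1)$. So for every $c_1$, inequality (\ref{up}) at $n=c_1-1$ gives $H(c_1-1)\le v(c_1-1)$. This means that $2H(c_1-1)\le v(c_1)\le\Theta$. Therefore
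$$C\,H(c_1-1)\le\tfrac12\,c_1(\mu_1-\mu_2)\pi\le\tfrac12(k+1)\mu_2\pi\le k\mu_2\pi,$$
again against (\ref{low}). \qed

\subsection{Proof of Theorem \ref{neg}}

Let $0<\eta<\eta_0$. We claim that there are $\lambda_\eta\in[0,\bar\lambda]$ and a solution at $(\alpha,\lambda_\eta)$ whose function $G^\eta$ satisfies $G^\eta(N,0)=\eta$.

For $\alpha>0$ this follows from Proposition \ref{move} and continuity in $\lambda$. For $\alpha=0$, denote by $G_{\beta,\lambda}$ the function associated with $V_{\beta,\lambda}$. By Propositions \ref{compact} and \ref{move},
$$G_{\beta,0}(N,0)>\eta>G_{\beta,\bar\lambda}(N,0)$$
for all small $\beta>0$. So $G_{\beta,\lambda}(N,0)=\eta$ for some $\lambda=\lambda(\beta)\in[0,\bar\lambda]$. We let $\beta\downarrow0$ along a suitable sequence, and the claim follows.

Now let $\eta\downarrow0$. We use continuity in $\lambda$ if $\alpha>0$, and Proposition \ref{compact}$(i)$ if $\alpha=0$. Along a subsequence, the above solutions converge to a solution at some $(\alpha,\lambda^*)$, with $G^*(N,0)=0$. We have $\lambda^*>0$, since otherwise $G^*(N,0)=\eta_0$. By Proposition \ref{tie}, $G^*(n,y)<0$ for some $n\le N$ and $y\in\{1,2\}$. Moreover $n\ge c_1$ by Corollary \ref{gamma}$(i)$.

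Fix $\eta$ in the subsequence, so small that $\lambda_\eta>0$ and $G^\eta(n,y)<0$. Take $\lambda=\lambda_\eta$, which is admissible. Since $G^\eta(N,0)>0$, Corollary \ref{gamma} gives $G^\eta(j,0)>0$ for all $j\le N$.

Let $f$ be an optimal stationary policy. By Theorem \ref{verif}$(ii)$, it chooses preferred stations on $R(f)$. Starting from $0$, we find by induction that $(j,0)\in R(f)$ and $f(j,0)=1$ for all $j\le N$. In particular $f(n,0)=1$.

It remains to see that $(n,y)\in R(f)$. Suppose that $(n,y')\in R(f)$ with $y'\in\{0,1\}$. As $y'<c_2$, Corollary \ref{gamma}$(ii)$ gives $G^\eta(j,y')<0$ for all large $j$. So, in a long run of arrivals starting from $(n,y')$, some customer is sent to station 2. This leads to a state $(j,y'+1)$ with $j\ge n$, and departures from station 1 then lead to $(n,y'+1)$. Hence $(n,1)$ and $(n,2)$ belong to $R(f)$. Since $G^\eta(n,y)<0$, we conclude that $f(n,y)=2$. \qed

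\begin{rem}
Take $\alpha=0$, one server of rate $3$ and two servers of rate $1$. Then $k=N=1$. So for some $\lambda\in(0,3]$, a customer who finds the fast server busy with nobody waiting must queue for it if the slow station is empty. Yet he must join the slow station in at least one of the states $(1,1)$ and $(1,2)$. At this arrival rate, no rule which compares a nondecreasing index of each station, with a fixed way of breaking ties, minimizes the mean delay.
\end{rem}

\begin{rem}
The failure in Theorem \ref{neg} concerns the dependence on the number of customers at the slow station. One may ask for the weaker property that, in each row, station 2 is chosen exactly when $n$ exceeds a threshold, the thresholds being in no particular order. Theorem \ref{pos} gives this under Assumption \ref{A}, and Corollary \ref{gamma} gives it in row $0$ for all parameters. We do not prove it for the other rows under (\ref{fail}).
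\end{rem}

\end{document}
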